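# The Askey–Wilson braid algebra on $n$ strands and skein relations in spin $s$

Claude

*Autonomous unpublished manuscript*

**Abstract.** The relations of Crampé, Poulain d'Andecy, Vinet and Zaimi for the centralizer of $U_q(\mathfrak{sl}_2)$ in three spin $s$ representations can be imposed on every triple of adjacent strands of an $n$-strand braid. The resulting algebra is determined for all $n$ and all $s\ge 3/2$. It is finite-dimensional and semisimple. For $n\geq5$, it exceeds the centralizer only by blocks of a Temperley–Lieb algebra with parameter $q^{2s}$ and, for integer spin, by one character. These blocks disappear when cups and caps are allowed, so that all linear relations among the spin $s$ coloured Jones invariants of tangles follow from explicit relations on three strands. A local characterization of the Lawrence representations is also obtained.

## 1. Introduction

Let $V_s$ be the spin $s$ representation of $U_q(\mathfrak{sl}_2)$, with $q$ generic. The centralizer $Z_n$ of the action on $V_s^{\otimes n}$ is a quotient of the braid group algebra [LZ1], and the problem of finding its relations was raised in [LZ2]. For $s=1/2$, the relations on three strands define the Temperley–Lieb algebra, which is $Z_n$. For $s=1$, they define a Birman–Murakami–Wenzl algebra, and one relation on four strands must be added [LZ3]. Generators for arbitrary spins, with relations in special cases, are given in [FP]. Similar questions for the Links–Gould invariant are studied in [MW].

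For arbitrary $s$, a presentation of $Z_3$ was found in [CPVZ] with the help of the Askey–Wilson algebra. Section 5 of that paper introduces the algebra $\mathcal A_n$ obtained by imposing these relations on all triples of adjacent strands, and asks whether it is finite-dimensional and what its representations are. Behind this question lies the expectation that a bounded number of strands governs the centralizers for all $n$.

The purpose of the present paper is to determine $\mathcal A_n$ completely for $s\ge3/2$. The answer is uniform in $s$ and differs from the case $s=1$. The algebra is always semisimple, and its irreducible representations that do not come from $Z_n$ form a short explicit list. The projector onto spin $0$ vanishes in each of them. As a consequence, the three-strand relations give a complete skein theory for the coloured Jones invariant in spin $s$, just as the Kauffman bracket relations do in spin $1/2$.

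Two ideas are borrowed from earlier work. Finite-dimensionality comes from a Yang–Baxter relation in the sense of [Liu], and the induction on $n$ is modelled on the use of the Jones basic construction in [We]. The main new ingredient is a selection rule for the lowest vectors of an arbitrary representation on four strands.

The paper is organized as follows. Section 2 defines $\mathcal A_n$ and states the main results, Theorems 2.2 and 2.3. Section 3 constructs irreducible representations of $\mathcal A_n$, and Section 4 proves that every finite-dimensional representation is a direct sum of these. Section 5 treats tangles, the centralizer and the Lawrence representations. Some remaining questions are listed in Section 6. The selection rule is proved in Appendix A.

## 2. The Askey–Wilson braid algebra on $n$ strands

We work over $K=\mathbb C(q^{1/2})$, with $q$ an indeterminate. Unless stated otherwise, $s\ge3/2$. We put
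$$k=2s,\qquad c_p=p(p+1),\qquad q_p=(-1)^pq^{c_p},\qquad \chi_p=q^{2p+1}+q^{-2p-1},\qquad [m]=\frac{q^m-q^{-m}}{q-q^{-1}} .$$
The full twist of the braid group $B_n$ is denoted by $\Delta_n^2$.

### 2.1 Preliminaries on three strands

Let $\sigma_1,\sigma_2$ satisfy
$$\sigma_1\sigma_2\sigma_1=\sigma_2\sigma_1\sigma_2,\qquad \prod_{a=0}^{k}(\sigma_i-q_a)=0. \tag{2.1}$$
Let $e_i^{(a)}$ be the spectral idempotent of $\sigma_i$ for the eigenvalue $q_a$, taken to be zero if $a\notin\{0,\dots,k\}$. Set $g_i=\sum_a\chi_ae_i^{(a)}$, $g_{13}=\sigma_1g_2\sigma_1^{-1}$ and
$$\kappa=\frac{qg_1g_2-q^{-1}g_2g_1}{(q-q^{-1})\chi_s}+\frac{\chi_0}{\chi_s}g_{13}-\chi_s,$$
$$\Omega=\chi_s(\kappa+\chi_s)(qg_1+q^{-1}g_2+qg_{13})-q^2g_1^2-q^{-2}g_2^2-q^2g_{13}^2-qg_1g_2g_{13}.$$
The algebra $\mathcal A_3$ is defined by (2.1) together with
$$[\kappa,\sigma_1]=[\kappa,\sigma_2]=0,\qquad \Omega=\kappa(\kappa+\chi_s^3)+3\chi_s^2-\chi_0^2,\qquad e_1^{(0)}g_2e_1^{(0)}=\frac{\chi_s^2}{\chi_0}e_1^{(0)}. \tag{2.2}$$

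We use the following results of [CPVZ, Theorem 2.2 and Propositions 3.1, 4.1, 4.3]. Let $\check R$ be the braided $R$-matrix and $\alpha_s=(-1)^kq^{-2c_s}$. The map $\sigma_i\mapsto\alpha_s^{-1}\check R_{i,i+1}$ is an isomorphism $\mathcal A_3\cong Z_3$, and it sends $\kappa$ to the total Casimir element. Thus $\mathcal A_3$ is semisimple, and its simple modules are the multiplicity spaces $M_j$ of $V_j$ in $V_s^{\otimes3}$. On $M_j$ one has $\kappa=\chi_j$, and $\sigma_1$ has the simple eigenvalues $q_a$ with
$$a\in I_j=\{|j-s|,\dots,\min(k,j+s)\}.$$
Moreover $e_1^{(a)}g_2e_1^{(b)}=0$ for $|a-b|>1$, and
$$e_1^{(a)}g_2e_1^{(a)}=\frac{\chi_s(\kappa+\chi_s)}{\chi_0+\chi_a}\,e_1^{(a)}, \tag{2.3}$$
$$e_1^{(a)}g_2e_1^{(a-1)}g_2e_1^{(a)}=F_a(\kappa)e_1^{(a)},\qquad e_1^{(a)}g_2e_1^{(a+1)}g_2e_1^{(a)}=F_{a+1}(\kappa)e_1^{(a)}, \tag{2.4}$$
where
$$F_a(\kappa)=-\frac{[k+1-a][k+1+a]}{(q^a+q^{-a})^2[2a-1][2a+1]}(\kappa-\chi_{s-a})(\kappa-\chi_{s+a}).$$
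Note that $F_a(\chi_j)\ne0$ when $a-1,a\in I_j$. Hence $g_2$ acts on the $\sigma_1$-eigenbasis of $M_j$ by an irreducible tridiagonal matrix.

### 2.2 The algebra $\mathcal A_n$

**Definition 2.1** ([CPVZ, Section 5]). For $n\ge3$, the algebra $\mathcal A_n$ has generators $\sigma_1,\dots,\sigma_{n-1}$. Its relations are $\sigma_i\sigma_j=\sigma_j\sigma_i$ for $|i-j|>1$, and (2.1), (2.2) for each pair $(\sigma_i,\sigma_{i+1})$. The algebra $\mathcal A_2$ is defined by the characteristic equation alone, and $\mathcal A_0=\mathcal A_1=K$.

**Theorem 2.2.** *Let $s\geq 3/2$. For every $n$, the algebra $\mathcal A_n$ is finite-dimensional and split semisimple. One has*
$$\mathcal A_4\cong Z_4\times\prod_{j\ne s,\,3s}\operatorname{End}(M_j),$$
*and, for $n\ge5$,*
$$\mathcal A_n\cong Z_n\times\prod_{m=2}^{\lfloor n/2\rfloor}\operatorname{Mat}_{\binom nm-\binom n{m-1}}(K)\times K^{\varepsilon},$$
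*where $\varepsilon=1$ if $s$ is an integer and $\varepsilon=0$ otherwise.*

In particular, for $n\ge5$,
$$\dim\mathcal A_n-\dim Z_n=\frac1{n+1}\binom{2n}{n}-(n-1)^2-1+\varepsilon .$$

### 2.3 Skein relations

Consider the $K$-linear category of unoriented framed tangles. The spin $s$ coloured Jones invariant of a tangle is obtained by replacing each component with $k$ parallel strands carrying the Jones–Wenzl projector, and taking the Kauffman bracket with $A=q^{1/2}$ [KL]. On tangles from $n$ points to $n$ points it takes values in $Z_n$, and the crossing is sent to $\check R$.

Let $\mathcal S$ be the quotient of the tangle category by the following local relations, all of which are satisfied by the invariant:

1. the relations (2.1) and (2.2), where $\sigma_i$ is $\alpha_s^{-1}$ times a crossing;
2. a circle equals $\delta=(-1)^k[k+1]$, and the cup-cap diagram on two strands equals $\delta e_1^{(0)}$.

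**Theorem 2.3.** *Let $s\ge3/2$. A linear combination of framed tangles has vanishing spin $s$ coloured Jones invariant if and only if it vanishes in $\mathcal S$. Moreover $\operatorname{End}_{\mathcal S}(n)\cong Z_n$ for all $n$.*

## 3. Representations of $\mathcal A_n$

All modules are finite-dimensional. The *floor* of a non-zero module $M$ is the least $a$ such that $e_1^{(a)}M\neq0$. Any two groups of $m$ adjacent strands are conjugate in $B_n$, so restriction to $\mathcal A_m$ is well defined up to isomorphism. We say that $M$ *contains* an $\mathcal A_m$-module if that module occurs in the restriction of $M$.

### 3.1 Representations coming from the centralizer

The map $\sigma_i\mapsto\alpha_s^{-1}\check R_{i,i+1}$ from $\mathcal A_n$ to $Z_n$ is surjective [LZ1, Theorem 7.5]. Hence the non-zero multiplicity spaces $M_{n,j}$ of $V_j$ in $V_s^{\otimes n}$ are absolutely simple and pairwise non-isomorphic. We call them *standard*. The Clebsch–Gordan rule gives
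$$M_{n,j}|_{\mathcal A_{n-1}}=\bigoplus_{j'=|j-s|}^{\min(j+s,\,(n-1)s)}M_{n-1,j'}\qquad(n\ge3). \tag{3.1}$$
It also shows that, for $n\geq4$, the floor of $M_{n,j}$ is $\max(0,j-(n-2)s)$. The usual formula for the ribbon element gives
$$\Delta_n^2=q^{2c_j+2n(n-2)c_s}\quad\text{on }M_{n,j}. \tag{3.2}$$

### 3.2 Exceptional representations

There are three other sources of modules.

*Temperley–Lieb modules.* Let $TL_n$ be the Temperley–Lieb algebra with generators $u_i$ and loop value $q^k+q^{-k}$. It is split semisimple [GHJ]. Its simple modules $T_{n,m}$, for $0\le m\le n/2$, have dimension $\binom nm-\binom n{m-1}$, and
$$T_{n,m}|_{TL_{n-1}}=T_{n-1,m-1}\oplus T_{n-1,m}, \tag{3.3}$$
where terms out of range are omitted.

The elements $q_k(1-q^{-k}u_i)$ satisfy the braid relations and have eigenvalues $q_k$ and $q_{k-1}$. The three-strand Hecke algebra with these eigenvalues has a unique simple module of dimension two, so $T_{3,1}=M_{3s-1}$. Clearly $T_{3,0}=M_{3s}$. Therefore $TL_n$ is a quotient of $\mathcal A_n$.

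Conversely, since $s<k-1$, a module of floor at least $k-1$ contains only $M_{3s}$ and $M_{3s-1}$ on three strands. It is therefore a $TL_n$-module. Comparing (3.1) with (3.3) gives $T_{n,0}=M_{n,ns}$ and $T_{n,1}=M_{n,ns-1}$.

*A character.* If $s$ is an integer, then $I_0=\{s\}$. So $\sigma_i\mapsto q_s$ defines a one-dimensional module $X_n$, with $X_3=M_0$.

*Folded modules.* The map $\sigma_1,\sigma_3\mapsto\sigma_1$, $\sigma_2\mapsto\sigma_2$ defines a surjection $\mathcal A_4\to\mathcal A_3$, because the exchange of $\sigma_1$ and $\sigma_2$ is an inner automorphism of $\mathcal A_3$. Let $Q_j$ be the pull-back of $M_j$. Then $Q_{3s-1}=T_{4,2}$ and, for integer $s$, $Q_0=X_4$.

We call *exceptional* the modules $Q_j$ with $j\ne s,3s$ when $n=4$, and the modules $T_{n,m}$ with $m\ge2$ and $X_n$ when $n\ge5$. There are none for $n\le 3$. Every exceptional module has floor at least $1$.

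**Proposition 3.1.** *The standard and exceptional modules are absolutely simple and pairwise non-isomorphic. Their restrictions to $\mathcal A_{n-1}$ are multiplicity-free.*

*Proof.* It only remains to see that no exceptional module is standard. For $n\geq 4$, the only standard module of floor $k-1$ is $T_{n,1}$, which settles the case of $T_{n,m}$. A standard module of floor $0$ contains $M_s$, and one of positive floor contains $M_{3s}$ by (3.1). The exceptional modules $Q_j$ and $X_n$ contain neither. ∎

Thus $\mathcal A_n$ surjects onto the algebra displayed in Theorem 2.2.

## 4. Proof of the structure theorem

We show that $\mathcal A_n$ is finite-dimensional and that every module is a direct sum of standard and exceptional modules.

### 4.1 A spanning property

Let $\mathcal E_i$ be the span of $e_i^{(0)},\dots,e_i^{(k)}$. In products, $\mathcal A_{n-1}$ stands for its image in $\mathcal A_n$.

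**Proposition 4.1.** *One has $\mathcal A_3=\mathcal E_1\mathcal E_2\mathcal E_1$ and $\mathcal A_n=\mathcal A_{n-1}\mathcal E_{n-1}\mathcal A_{n-1}$. In particular, $\mathcal A_n$ is finite-dimensional.*

*Proof.* We have $e_1^{(b)}\mathcal A_3e_1^{(a)}\cong\operatorname{Hom}_{U_q(\mathfrak{sl}_2)}(V_a\otimes V_s,V_b\otimes V_s)$. By duality, this space has a basis formed by the composites of Clebsch–Gordan maps
$$Y^{ab}_r:\ V_a\otimes V_s\to V_b\otimes V_r\otimes V_s\to V_b\otimes V_s,\qquad |a-b|\le r\le\min(a+b,k).$$
The map $1\otimes Y_r^{ss}$, defined in the same way, belongs to $\mathcal E_2$. The element $e_1^{(b)}(1\otimes Y_r^{ss})e_1^{(a)}$ is $Y_r^{ab}$ multiplied by a Racah coefficient. Up to a non-zero factor, this coefficient is [MV]
$$\sum_{z=\max x_i}^{\min y_l}\frac{(-1)^z[z+1]!}{\prod_{i=1}^4[z-x_i]!\,\prod_{l=1}^3[y_l-z]!},$$
with $x=(k+a,\,k+b,\,k+r,\,a+b+r)$ and $y=(k+a+b,\,k+a+r,\,k+b+r)$. The range of summation is non-empty.

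A standard degree count shows that the sum is non-zero. Since $\sum x_i=\sum y_l$, the ratio of the term $z+1$ to the term $z$ has degree $2\sum_l(y_l-z)-2>0$ in $q$, so the last term cannot be cancelled. This proves the first assertion.

The second follows by induction, since
$$\mathcal E_{n-1}\mathcal A_{n-1}\mathcal E_{n-1}=\mathcal A_{n-2}\,\mathcal E_{n-1}\mathcal E_{n-2}\mathcal E_{n-1}\,\mathcal A_{n-2}\subset\mathcal A_{n-1}\mathcal E_{n-1}\mathcal A_{n-1}.\qquad∎$$

### 4.2 Lowest vectors

From now on $n\ge4$, and we assume inductively that every module on fewer strands is a direct sum of standard and exceptional modules. Let $\mathcal A'$ be the subalgebra generated by $\sigma_2,\dots,\sigma_{n-1}$, and $\mathcal A''$ the one generated by $\sigma_3,\dots,\sigma_{n-1}$.

Let $M$ be a module of floor $a$, and put $N=e_1^{(a)}M$. This space is stable under $\mathcal A''$ and $\kappa$. A constituent $M_j$ contributes to $N$ only if $\min I_j=a$. Hence
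$$N=N_+\oplus N_-,\qquad \kappa=\chi_{s\pm a}\ \text{on }N_\pm,$$
where we set $N_-=0$ if $a=0$ or $a>s$.

**Proposition 4.2.** *Let $S\subset N$ be a simple $\mathcal A''$-submodule on which $\kappa$ is scalar. Then $\mathcal A_nS=\mathcal A'S$. The restriction of this module to $\mathcal A_{n-1}$ is a direct sum of pairwise non-isomorphic simple modules, each of which contains $S$ and has floor at least $a$.*

*Proof.* Under $\mathcal A_3$, a non-zero $v\in S$ generates a copy of some $M_j$, in which it is the first vector of the $\sigma_1$-eigenbasis. Since $g_2$ is irreducible tridiagonal, $\mathcal A_3v=\mathcal E_2v$.

Proposition 4.1, with the order of the strands reversed, gives $\mathcal A'S=\mathcal A''\mathcal E_2S$. Then
$$\mathcal E_1\mathcal A'S=\mathcal A''\mathcal E_1\mathcal E_2S\subset\mathcal A''\mathcal E_2S,$$
so $\mathcal A'S$ is stable under $\mathcal A_n$. As an $\mathcal A_{n-1}$-module it is a quotient of $\mathcal A_{n-1}\otimes_{\mathcal A_{n-2}}S$. Frobenius reciprocity and Proposition 3.1 give the last assertion. ∎

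The following selection rule is the key step. Its proof is in Appendix A.

**Proposition 4.3.** *Suppose that $1\le a<k$.*

1. *The spaces $N_+$ and $N_-$ are stable under $\sigma_3$, hence under $\mathcal A''$.*
2. *Let $v\in N_\pm$ be non-zero with $\sigma_3v=q_bv$. Then either $v\in N_+$ and $b=k$, or $b=a$ and $\mathcal A_4v\cong Q_{s\pm a}$.*

### 4.3 The submodule generated by the lowest vectors

**Proposition 4.4.** *The module $\mathcal A_nN$ is a sum of standard and exceptional modules.*

*Proof.* **Case $a\ge k-1$.** Here $M$ is a $TL_n$-module, and the result follows from Section 3.2.

**Case $1\le a\le k-2$.** By Proposition 4.3, the eigenvalues of $\sigma_3$ on $N$ belong to $\{q_a,q_k\}$. Suppose that $n\ge5$. The sets $I_j$ are intervals and $k-a\ge2$, so the three-strand constituents of the $\mathcal A''$-module $N$ are one-dimensional. Thus $\sigma_3=\dots=\sigma_{n-1}$ on $N$.

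For every $n\geq4$, therefore, $N$ is spanned by vectors $v\in N_\pm$ such that $\sigma_iv=q_bv$ for all $i\ge3$, with $b\in\{a,k\}$. We identify $\mathcal A_nv$ for such a vector.

Suppose that $b=a$. If $n=4$, then $\mathcal A_4v\cong Q_{s\pm a}$. If $n\ge5$, then $\{a\}$ is one of the sets $I_j$, so $a=s$ and $Kv\cong X_{n-2}$. The simple $\mathcal A_{n-1}$-modules containing $X_{n-2}$ are $X_{n-1}$ and, when $n=5$, the module $M_{4,s}$. The latter has floor $0$. Proposition 4.2 thus gives $\mathcal A_nv\cong X_n$.

Suppose that $b=k$, so that $v\in N_+$. Put $j=(n-2)s+a$. The module $M_{n,j}$ has floor $a$, and $e_1^{(a)}M_{n,j}$ is spanned by a vector $v_0$ with the same eigenvalues as $v$ for $\mathcal A''$ and $\kappa$. We apply Proposition 4.2 to the line spanned by $(v,v_0)$ in $M\oplus M_{n,j}$.

No exceptional $\mathcal A_{n-1}$-module contains the character $\sigma_i\mapsto q_k$ of $\mathcal A_{n-2}$. The standard ones that contain it and have floor at least $a$ are the $M_{n-1,j'}$ with $(n-3)s+a\le j'\le(n-1)s$. By (3.1), their dimensions add up to $\dim M_{n,j}$. Hence the projection of $\mathcal A_n(v,v_0)$ onto $M_{n,j}$ is an isomorphism, and the other projection gives $\mathcal A_nv\cong M_{n,j}$.

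**Case $a=0$.** Now $\kappa=\chi_s$ on $N$, and $N$ is a sum of simple $\mathcal A''$-modules. Let $S$ be one of them.

If $S$ were exceptional, every simple $\mathcal A_{n-1}$-module containing it would be exceptional, by (3.1). Proposition 4.2 would then force $\mathcal A_nS$ to have positive floor, which is false. So $S\cong M_{n-2,j}$ for some $j$.

We also have $e_1^{(0)}M_{n,j}\cong M_{n-2,j}$. Let $Y\subset M\oplus M_{n,j}$ be the submodule generated by a diagonal copy of $S$, and let $R$ be the kernel of the projection $Y\to M_{n,j}$. As before, it suffices to prove that $R=0$.

By (3.1), the restriction of $M_{n,j}$ already includes every standard $\mathcal A_{n-1}$-module containing $S$. By Proposition 4.2, every constituent of $R|_{\mathcal A_{n-1}}$ is therefore exceptional and contains $S$. In particular $e_1^{(0)}R=0$, and $R=0$ if $n=4$.

Suppose that $n\geq5$ and $R\neq0$. By the cases already treated, $R$ has a standard or exceptional submodule $R_0$. All constituents of $R_0|_{\mathcal A_{n-1}}$ are exceptional and contain the standard module $S$. The branching rules leave two possibilities:
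$$n=5,\quad R_0=X_5,\quad j=0;\qquad\text{or}\qquad n=6,\quad R_0=T_{6,3},\quad j=4s-1 .$$
The space $e_1^{(0)}Y$ generates $Y$ and embeds in $M_{n,j}$. So $\Delta_n^2$ acts on all of $Y$ by the scalar (3.2).

In the first case this scalar is $q^{30c_s}$, whereas $\Delta_5^2=q^{20c_s}$ on $X_5$. In the second case it is $q^{20k^2+20k}$. On the five-dimensional module $T_{6,3}$, the element $u_1$ has rank $2$, so $\det\sigma_i=q_k^5q^{-4k}$. As $\Delta_6^2$ has length $30$, it acts on $T_{6,3}$ by $q^{30k^2+6k}$, up to a fifth root of unity. Equality would require $10k=14$. Both possibilities are excluded, so $R=0$. ∎

### 4.4 Semisimplicity

An irreducible tridiagonal matrix is conjugate to its transpose by a diagonal matrix. Hence $\mathcal A_3$, and then $\mathcal A_n$, has an anti-automorphism fixing each $\sigma_i$. The dual $M^*$ of a module $M$ is thus a module with the same floor $a$.

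Put $e=e_1^{(a)}$ and $M'=\mathcal A_neM$. Let $M''\subset M$ be the annihilator of $\mathcal A_neM^*$, so that $eM''=0$. By Proposition 4.4, both $M'$ and $M/M''\cong(\mathcal A_neM^*)^*$ are semisimple. By construction, none of their simple summands is killed by $e$. But $e$ kills $M'\cap M''$ and $M/(M'+M'')$. Both therefore vanish, and $M=M'\oplus M''$.

By induction on the dimension, $M$ is a direct sum of standard and exceptional modules. Applied to the regular module, this proves Theorem 2.2, in view of Proposition 3.1. ∎

## 5. Tangles, centralizer and Lawrence representations

### 5.1 Proof of Theorem 2.3

Let $e=e_{n+1}^{(0)}\in\mathcal A_{n+2}$. It vanishes on all exceptional modules. By Theorem 2.2, the algebra $e\mathcal A_{n+2}e$ maps isomorphically onto $eZ_{n+2}e\cong Z_n$. Consequently
$$e\mathcal A_{n+2}e=\mathcal A_ne,\qquad\text{and}\qquad xe=0\ \text{ for all }x\in\ker(\mathcal A_n\to Z_n). \tag{5.1}$$

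We first show that $\mathcal A_n\to\operatorname{End}_{\mathcal S}(n)$ is surjective. Consider the morphisms obtained by adding adjacent cups on the right, applying an element of some $\mathcal A_m$, and closing adjacent pairs on the right with caps. One may replace $m$ by $m+2$ at the cost of a circle, and a cup-cap diagram is a multiple of some $e_i^{(0)}$. So these morphisms are closed under sums and composition.

They include the crossings. They also include cups and caps in any position, since these differ from the rightmost ones by braids. Hence they exhaust $\mathcal S$. For an endomorphism of $n$ points, the first identity in (5.1) lowers $m$ by two as long as $m>n$. This proves surjectivity.

Now let $x\in\ker(\mathcal A_n\to Z_n)$. Closing the last two strands of the identity $xe=0$ with a cup and a cap gives $\delta x=0$ in $\mathcal S$. Thus $\operatorname{End}_{\mathcal S}(n)\cong Z_n$. Finally, bending strands identifies any morphism space with $2n$ boundary points with $\operatorname{End}_{\mathcal S}(n)$, compatibly with the invariant. ∎

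### 5.2 From $\mathcal A_n$ to the centralizer

The exceptional blocks can also be removed without tangles. Put
$$\kappa_4=\chi_s^{-1}\sum_{b=0}^k(\chi_0+\chi_b)\,e_3^{(b)}\kappa\, e_3^{(b)}-g_1 .$$
For integer $s$, let $\pi_0\in\mathcal A_3$ be the spectral idempotent of $\kappa$ for the eigenvalue $\chi_0$.

**Corollary 5.1.** *For $n\ge4$, the centralizer $Z_n$ is the quotient of $\mathcal A_n$ by $[\kappa_4,\sigma_2]=0$ and, if $s$ is an integer, by $\pi_0(\kappa_4-\chi_s)=0$.*

*Proof.* On $V_a\otimes V_s\otimes V_s$, the Askey–Wilson relations for the intermediate Casimir elements [CGVZ] give the analogue of (2.3):
$$E_{23}^{(b)}C_{12}E_{23}^{(b)}=\frac{\chi_s(C_{123}+\chi_a)}{\chi_0+\chi_b}E_{23}^{(b)},$$
where $E_{23}^{(b)}$ projects the last two factors onto spin $b$. Hence $\kappa_4$ acts on $V_s^{\otimes n}$ as the Casimir element of the first four factors, and both relations hold in $Z_n$.

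On $Q_j$, we have $\chi_s\kappa_4=(\chi_j-\chi_s)g_1+\chi_0\chi_j$. The first relation therefore fails on every exceptional $Q_j$ of dimension greater than one. On the remaining module $Q_0$,
$$\chi_s(\kappa_4-\chi_s)=(\chi_0-\chi_s)(\chi_0+2\chi_s)\neq0.$$
For $n\ge5$, each exceptional module contains $Q_{3s-1}$ or $Q_0$. The result now follows from Theorem 2.2. ∎

### 5.3 Lawrence representations

Let $\mathcal L_{n,l}$ be the space of highest weight vectors of depth $l$ in the $n$-th tensor power of the generic Verma module of highest weight $x=q^\lambda$. It is a representation of $B_n$ and a free direct summand of the corresponding weight space over $\mathbb Z[q^{\pm1},x^{\pm1}]$ [JK, Section 3]. These are the quantum models of the Lawrence representations [JK, Ma]. For $x=q^k$ and $l\le k$, the module $\mathcal L_{n,l}$ specializes to $M_{n,ns-l}$, with $\sigma_i$ divided by $q_k$.

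**Corollary 5.2.** *Let $n\ge5$, and let $M$ be a finite-dimensional representation of $B_n$ over $K(x)$ whose restriction to $B_3$ is a direct sum of modules $\mathcal L_{3,l}$. Then $M$ is a direct sum of modules $\mathcal L_{n,l}$ and of simple Temperley–Lieb modules with loop value $x+x^{-1}$, on which $\sigma_i=1-x^{-1}u_i$.*

*Proof.* Choose $r\ge1$ bounding the depths $l$ that occur, and put $k=2r+1$. Let $\Lambda$ be the localization of $K[x]$ at $x=q^k$. Let $\mathcal B$ be the quotient of $\Lambda B_n$ by the ideal generated by the kernel of
$$\Lambda B_3\to\prod_{l\le r}\operatorname{End}_\Lambda(\mathcal L_{3,l}).$$
By Nakayama's lemma, this map is surjective, and the first assertion of Proposition 4.1 holds for its image, with $\mathcal E_i=\Lambda[\sigma_i]$. So $\mathcal B$ is a finitely generated $\Lambda$-module.

Since $k-r>s$, the reduction of $\mathcal B$ at $x=q^k$ is the quotient of $\mathcal A_n$ by the $e_1^{(a)}$ with $a<k-r$. By Theorem 2.2, the natural map
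$$\mathcal B\to\prod_{l\le r}\operatorname{End}_\Lambda(\mathcal L_{n,l})\times\prod_{m\ge2}\operatorname{End}_\Lambda(T_{n,m})$$
becomes an isomorphism after reduction; here $T_{n,m}$ has loop value $x+x^{-1}$. The target is free, so the map is an isomorphism by Nakayama's lemma. As $M$ is a module over $K(x)\otimes_\Lambda\mathcal B$, the result follows. ∎

### 5.4 Temperley–Lieb and Birman–Murakami–Wenzl algebras

The two spins excluded above behave differently. For $s=1/2$, the algebra $TL_n$ of Section 3.2 is the centralizer itself, and $\mathcal A_n=Z_n$. For $s=1$, the algebra $\mathcal A_n$ is the Birman–Murakami–Wenzl algebra $BMW_n(q^2,q^4)$, which is not semisimple in general [LZ2]. It is already an algebra of tangles, and $\dim\mathcal A_4=105$ while $\dim Z_4=91$. Thus $s=1$ is the only spin for which the conclusion of Theorem 2.3 fails. This exception appears as the unique solution of equation (A.13) below.

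## 6. Perspectives

The proofs use that $q$ is an indeterminate, and we have not determined the complex values of $q$ for which the theorems remain valid. At $q=1$, some of the Racah coefficients in Proposition 4.1 vanish. At roots of unity, the idempotents $e_i^{(a)}$ need not be defined.

The relations (2.1) and (2.2) can also be imposed along the edges of any simply laced Dynkin diagram. By Proposition 4.1, the subspaces $\mathcal E_i$ satisfy the braid relations, so Matsumoto's theorem shows that the resulting algebra is finite-dimensional in types $D$ and $E$. It would be interesting to classify its representations.

## Appendix A. Proof of Proposition 4.3

We may assume that $n=4$. Let $\mathcal O\subset K$ be the ring of functions regular at $q^{1/2}=1$. The *value* of an element of $\mathcal O$ is its value at that point.

We write $\approx$ for an exact identity whose coefficients lie in $\mathcal O$ and have the displayed values. For vectors, $y\approx\lambda w$ means that $y=\tilde\lambda w$ for some $\tilde\lambda\in\mathcal O$ of value $\lambda$. Only coefficients are evaluated; the module $M$ is never specialized.

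Put
$$\nu=k+1,\qquad \varphi_m=\frac{\nu^2-m^2}{4m^2-1},\qquad H=\frac{2(g_2-\chi_0)}{(q-q^{-1})^2}-4c_s .$$
For any label $b$, put $b_+=b+1$ and $b_-=-b$.

### A.1 Quadratic relations

In this subsection the label $a$ is arbitrary. In $\mathcal A_3$, write $H=H_-+H_0+H_+$ according to the shift of the label of $e_1^{(a)}$.

The function $(\chi_p-\chi_0)/(q-q^{-1})^2$ lies in $\mathcal O$ and has value $c_p$. Let $\tilde\kappa=(\kappa-\chi_0)/(q-q^{-1})^2$. By (2.3), on the image of $e_1^{(a)}$, the operators $H_0$ and $\tilde\kappa$ are affine functions of each other over $\mathcal O$, with
$$H_0\approx\tilde\kappa-c_s-c_a. \tag{A.1}$$
The centrality of $\kappa$ and the relations (2.4) then give, on this image and for $\beta=\pm$,
$$[H_0,H_\beta]+2a_\beta H_\beta\approx0,\qquad H_{-\beta}H_\beta\approx\varphi_{a_\beta}\bigl(\nu^2a_\beta^2-(H_0-a_\beta)^2\bigr). \tag{A.2}$$
In $\mathcal A_4$, the same relations hold for the decomposition of $H$ with respect to the idempotents $e_3^{(b)}$.

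Decompose $H$ according to the shift of the pair $(a,b)$ labelling $e_1^{(a)}e_3^{(b)}$. Each label changes by at most one. Let $P$, $U$, $D_\pm$ and $W_\pm$ be the components of shift $(0,0)$, $(1,0)$, $(0,\pm1)$ and $(1,\pm1)$, respectively. All identities below are applied to the image of $e_1^{(a)}e_3^{(b)}$.

Take the components of shift $(1,\beta)$ of the first relation in (A.2), for each of the two triples of strands:
$$[P,W_\beta]+[D_\beta,U]+2(a+1)W_\beta\approx0,\qquad [P,W_\beta]-[D_\beta,U]+2b_\beta W_\beta\approx0 .$$
Eliminating $PW_\beta$ gives
$$D_\beta U-UD_\beta\approx(b_\beta-a-1)W_\beta. \tag{A.3}$$
The only undisplayed monomial in this identity is $W_\beta P$, with a coefficient of value $0$.

For the shift $(1,0)$, put $C=\sum_\beta(D_{-\beta}W_\beta-W_{-\beta}D_\beta)$. The first relation in (A.2) for strands $1,2,3$, and the second for strands $2,3,4$, give
$$[P,U]+C+2(a+1)U\approx0, \tag{A.4}$$
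$$D_{-\beta}W_\beta+W_{-\beta}D_\beta\approx-\varphi_{b_\beta}(PU+UP-2b_\beta U). \tag{A.5}$$

Let $\gamma=\sigma_1\sigma_3^{-1}$. The braids $\sigma_2$ and $\gamma\sigma_2\gamma^{-1}$ commute, being the conjugates of $\sigma_1$ and $\sigma_3$ by $\sigma_1\sigma_2$. Hence $[H,\gamma H\gamma^{-1}]=0$. The eigenvalue $q_a/q_b$ of $\gamma$ has value $(-1)^{a+b}$, so the component of shift $(1,0)$ of this identity is
$$[P,U]-C\approx0. \tag{A.6}$$

Adding (A.4) and (A.6) gives $PU\approx UP-(a+1)U$. This relation and the two relations (A.5) can be solved over $\mathcal O$ for $PU$, $D_-W_+$ and $D_+W_-$, because the determinant of the system has non-zero value. Substituting the solution also in (A.6), we obtain
$$D_{-\beta}W_\beta+W_{-\beta}D_\beta\approx-\varphi_{b_\beta}U(2P-a-1-2b_\beta), \tag{A.7}$$
$$2(W_-D_++W_+D_-)\approx U\Bigl(a+1-\sum_\beta\varphi_{b_\beta}(2P-a-1-2b_\beta)\Bigr). \tag{A.8}$$
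Apart from the first term of (A.7), these identities involve only the monomials $W_\mp D_\pm$, $UP$ and $U$.

One checks that
$$\varphi_b+\varphi_{b+1}=\frac{2\nu^2-2c_b+1}{4c_b-3},\qquad b\varphi_b-(b+1)\varphi_{b+1}=\frac{\nu^2+c_b-1}{4c_b-3}.$$
If $v$ has labels $(a,b)$ and $Pv\approx(E-a)v$, then (A.8) becomes
$$(W_-D_++W_+D_-)v\approx\theta(b,E)\,Uv,\qquad \theta(b,E)=\frac{a(3\nu^2-c_b)-E(2\nu^2-2c_b+1)}{4c_b-3}. \tag{A.9}$$

### A.2 Proof of the first assertion

Let $a$ again be the floor of $M$. On $N$, the operator $H_0=P+D_++D_-$ is a non-constant affine function of $\kappa$. By (A.1),
$$H_0\approx-a\pm a\nu\quad\text{on }N_\pm. \tag{A.10}$$
It suffices to show that $D_+$ and $D_-$ vanish on $N$. Suppose that they do not. Then $N_+$ and $N_-$ are both non-zero.

*Reduction to two labels.* By (3.2), a scalar multiple $L$ of $\sigma_2\sigma_1^2\sigma_2=\Delta_3^2\sigma_1^{-2}$ acts on $N_\pm$ by $t^{\pm1}$, where $t=q^{2a\nu}$. So, on $N$,
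$$L+L^{-1}=t+t^{-1},\qquad H_0=m_0+m_1\frac{L-L^{-1}}{t-t^{-1}},$$
where $m_0,m_1\in\mathcal O$ have values $-a$ and $a\nu$. In particular, the off-diagonal blocks of $L$ with respect to $\sigma_3$ are non-zero multiples of those of $H_0$.

On $N$, the operator $z=L\sigma_3L\sigma_3$ is a scalar multiple of the central element $\Delta_4^2$. From $zL+\sigma_3L\sigma_3=z(t+t^{-1})$ we get
$$(z+q_bq_{b'})\,e_3^{(b')}Le_3^{(b)}=\delta_{bb'}\,z(t+t^{-1})\,e_3^{(b)}.$$
Some block joining labels $p-1$ and $p$ is non-zero, with $a+1\le p\le k$. On its image, $z=-q_{p-1}q_p=q^{2p^2}$. Replace $M$ by the corresponding eigenspace of $\Delta_4^2$. Then the only off-diagonal blocks on $N$ join $p-1$ and $p$.

The diagonal blocks of $L-L^{-1}$ at $p-1$ and $p$ are the scalars $\pm(t+t^{-1})(q^p-q^{-p})/(q^p+q^{-p})$. Therefore $P\approx-a+p/2$ at the label $p-1$, and $P\approx-a-p/2$ at the label $p$. The relation $(H_0-m_0)^2=m_1^2$ shows that $D_-D_+$ at $p-1$ and $D_+D_-$ at $p$ are scalars of value
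$$d=a^2\nu^2-p^2/4>0.$$
Hence there are non-zero $v,v'\in N$, with $\sigma_3$-labels $p-1$ and $p$, such that
$$D_+v=v',\qquad D_-v'\approx d\,v,\qquad D_-v=D_+v'=0.$$

*The equations.* Put $w=Uv$, $w'=Uv'$, $\varphi=\varphi_p>0$, $\theta=\theta(p-1,p/2)$ and $\theta'=\theta(p,-p/2)$. Using $\nu^2=p^2+(4p^2-1)\varphi$, we find
$$(2p-3)\theta=(3a-p)(2p-1)\varphi+\tfrac12p(2a-1),\qquad (2p+3)\theta'=(3a+p)(2p+1)\varphi+\tfrac12p(2a-1).$$
In particular $\theta'>0$. Relations (A.9) and (A.3) give
$$W_-v'\approx\theta w,\qquad W_+v\approx\frac{\theta'}{d}w',$$
$$D_+w\approx\Bigl(1+(p-1-a)\frac{\theta'}d\Bigr)w',\qquad D_-w'\approx\bigl(d-(a+p+1)\theta\bigr)w. \tag{A.11}$$
Apply (A.7) to $v$ with $\beta=+$, and to $v'$ with $\beta=-$. This yields
$$\begin{aligned}\theta+\theta'-(a+p+1)\,\theta\theta'/d&=(3a+1+p)\varphi&&\text{if }w\ne0,\\ \theta+\theta'+(p-1-a)\,\theta\theta'/d&=(3a+1-p)\varphi&&\text{if }w'\ne0.\end{aligned} \tag{A.12}$$

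*The case $w=0$.* The first coefficient in (A.11) is positive, so $w'=0$ and $W_+v=0$. Relation (A.3), applied to $v$ with $\beta=-$, gives $W_-v=0$. Thus $H_+v=0$. But $H_+$ commutes with $\kappa$, and it is injective on $N_+$ because $a+1\in I_{s+a}$. So $v\in N_-$, and $v$ is an eigenvector of $H_0$. This contradicts $D_+v\ne0$.

*The case $w\ne0$, $w'\ne0$.* Equations (A.12) give $\theta\theta'/d=-\varphi$ and $\theta+\theta'=2a\varphi$. This is impossible, because the formulas for $\theta$ and $\theta'$ give
$$(4p^2-9)(\theta+\theta'-2a\varphi)=2p^2(2a-1)(4\varphi+1)>0.$$

*The case $w\ne0$, $w'=0$.* Now (A.11) gives $d=(a+p+1)\theta$, and then (A.12) gives $\theta=(3a+p+1)\varphi$. Since $d=a^2(4p^2-1)\varphi+p^2(4a^2-1)/4$, we obtain
$$\bigl((2a+p+1)^2-4a^2p^2\bigr)\varphi=\tfrac14p^2(4a^2-1). \tag{A.13}$$
The right-hand side is positive, so $2a+p+1>2ap$, that is, $(2a-1)(p-1)<2$. This forces $a=1$ and $p=2$. Then $\varphi=1/3$ and $\nu=3$, so $s=1$, which is excluded.

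All three cases are impossible, and the first assertion follows.

### A.3 Proof of the second assertion

Let $v\in N_\pm$ have $\sigma_3$-label $b$, so that $a\le b\le k$, and put $\mu=\pm\nu$. We now know that $D_+v=D_-v=0$. By (A.10), $Pv\approx(\mu a-a)v$. The coefficient in (A.9) factorizes:
$$\theta(b,\mu a)=-\frac{a(2\mu-1)(\mu+b)(\mu-b-1)}{4c_b-3}.$$
It vanishes only if $\mu=\nu$ and $b=k$, which is the first alternative of the proposition. In all other cases $Uv=0$.

Suppose that $Uv=0$ and $b\ne a$. Then (A.3) gives $W_+v=W_-v=0$. The components of $H$ that lower $a$ also kill $v$, since $a$ is the floor. So $v$ is an eigenvector of $g_2$, hence of $\sigma_2$, and it spans a one-dimensional representation of $B_4$. This forces $q_a=q_b$, a contradiction. Thus $b=a$.

Since $Uv=0$, relation (2.3) for strands $2,3,4$ shows that $v$ is an eigenvector of their Casimir element. It is also an eigenvector of $\sigma_3$, so $\mathcal A'v$ is a simple three-strand module. By Proposition 4.2, it equals $\mathcal A_4v$. The restriction of $\mathcal A_4v$ to $\mathcal A_3$ is therefore $M_{s\pm a}$, and both $\Delta_3^2$ and $\Delta_4^2$ act on it by scalars.

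The identity
$$\Delta_4^2=\Delta_3^2\,\sigma_3\,\Delta_3^2\sigma_1^{-2}\,\sigma_3$$
shows that $\sigma_3^2\sigma_1^{-2}$ is a scalar on this module. Evaluating on $v$, this scalar is $1$. The operators $\sigma_1$ and $\sigma_3$ commute and the $q_b^2$ are distinct, so $\sigma_3=\sigma_1$. Hence $\mathcal A_4v\cong Q_{s\pm a}$. ∎
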